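\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title{The Higher-Rank Kasteleyn Theorem\\ Beyond Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a bipartite graph with a positive integer $n_v$ and an ordering of the edges at each vertex $v$. Kenyon and Ovenhouse showed that if $\G$ and its orderings are planar, then the sum of the traces of all multiwebs is the determinant of a Kasteleyn matrix. We replace planarity by a necessary and sufficient condition. The identity holds exactly when $\G$ decomposes, along tight cuts and $4$-cycles of multiplicity one, into planar pieces and Heawood graphs. When it fails, six multiwebs witness the failure.

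The condition can be tested in polynomial time, and it is satisfied by graphs of arbitrarily large genus and multiplicity. For constant multiplicity $n\ge2$ we show that planarity is necessary, even if the trace is renormalized arbitrarily at each vertex.
\end{abstract}

\tableofcontents

\section{Introduction}

Kasteleyn's theorem \cite{Kas} writes the weighted number of dimer covers of a planar bipartite graph as a determinant. In its higher-rank form, edge weights become matrices and dimer covers become \emph{multiwebs}. This form is due to Douglas, Kenyon and Shi \cite{DKS} for constant rank. Kenyon and Ovenhouse \cite{KO} let the rank $n_v$ depend on the vertex. They proved that a planar bipartite graph has edge signs for which
\begin{equation}\label{identity}
\det\widetilde K(\Phi)=\pm\sum_{m}\Tr_\Phi(m)
\end{equation}
for every connection $\Phi$, the sum being over all multiwebs.

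There are related formulas for planar graphs with boundary \cite{KS,LLZ}, for symplectic connections \cite{KW}, and for quantum connections \cite{DKOPT}. For constant rank on a surface of genus $g$, Tata \cite{Tata} writes the sum of traces as a combination of $4^g$ determinants.

Both sides of (\ref{identity}) make sense on any bipartite graph, once the edges at each vertex are ordered. We determine here exactly when there are signs for which it holds, for all multiplicities and all orders. Every graph decomposes into pieces by three operations: deleting unused edges, contracting tight cuts, and splitting along four vertices of multiplicity one. The identity holds if and only if each piece is either planar, with compatible orders, or the Heawood graph with all multiplicities one. See Theorem \ref{main} below. In particular, higher rank produces no new sporadic graph.

For $n_v\equiv1$ this is P\'olya's permanent problem. It was solved by Little \cite{Little} in terms of an excluded subgraph, and by Robertson, Seymour and Thomas \cite{RST} and McCuaig \cite{McC} in terms of structure. We use their theorems and do not reprove them. Our decomposition extends the one used there, which goes back to \cite{Lov,VY}. To pass to rank one we replace vertices by planar gadgets, an idea taken from \cite[Section 5]{KO}. The main new step is a choice of gadgets which creates no tight cut and no separation of order four into three parts. See Section \ref{scalarsection}.

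As one application, suitable orders and signs can be found, or shown not to exist, in polynomial time (Corollary \ref{algorithm}). As another, we obtain converses to the theorem of \cite{DKS} and to the determinantal solution of the free-fermionic ice models in \cite{KO}; see Section \ref{appsection}. For the Ising model, planarity was shown to be necessary for a single Pfaffian formula in \cite{LM,Gob}.

Finally, one can ask whether the answer changes if the trace is renormalized at each vertex. For constant multiplicity $n\ge2$ the same graphs occur (Theorem \ref{local}). For varying multiplicity more graphs occur (Example \ref{apex}), and we do not classify this larger family.

\section{Webs and Signs}

This section recalls the definitions of \cite{KO}, without assuming planarity, and reduces (\ref{identity}) to a statement about signs.

\subsection{Multiwebs}

Let $\G=(V=B\cup W,E)$ be a finite bipartite graph, possibly with parallel edges. It comes with multiplicities $\n:V\to\Z_{>0}$ and a linear order of the edges at each vertex, and subgraphs inherit these data. A vertex $v$ is \emph{light} if $n_v=1$ and \emph{heavy} otherwise.

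A \emph{multiweb} is a function $m:E\to\Z_{\ge0}$ whose sum over the edges at $v$ is $n_v$, for every $v$. Let $\Omega(\G)$ be the set of multiwebs. A \emph{multiweb on} $U\subset V$ is a multiweb of the subgraph induced by $U$. We identify an edge with its indicator function.

For $X\subset V$ put
$$\sigma(X)=\sum_{w\in X\cap W}n_w-\sum_{b\in X\cap B}n_b .$$
Call $X$ \emph{closed} if it contains all neighbors of its black vertices. The edges leaving a closed set $X$ have their white ends in $X$, and every multiweb has total multiplicity $\sigma(X)$ on them. By Hall's theorem, a multiweb exists if and only if $\sigma(V)=0$ and $\sigma(X)\ge0$ for all closed $X$. This remains true if some $n_v$ are zero.

\subsection{Traces and the Kasteleyn matrix}

A \emph{connection} $\Phi$ assigns a real $n_w\times n_b$ matrix $\phi_e$ to each edge $e=bw$. A \emph{coloring} of a multiweb $m$ assigns to $e$ subsets $S_e\subset\{1,\dots,n_b\}$ and $T_e\subset\{1,\dots,n_w\}$ of size $m_e$, so that the subsets at each vertex $v$ partition $\{1,\dots,n_v\}$. List these subsets in the order of the edges at $v$, each one increasingly, and let $c_v$ be the sign of the resulting permutation. The trace is \cite[Proposition 2]{KO}
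$$\Tr_\Phi(m)=\sum_{\text{colorings}}\ \prod_vc_v\prod_e\det(\phi_e)_{S_e}^{T_e}.$$

Given signs $\eps\in\{\pm1\}^E$, let $\widetilde K(\Phi)$ be the block matrix whose $(w,b)$ block is $\sum_{e=bw}\eps_e\phi_e$. We call $\eps$ a \emph{Kasteleyn connection} if (\ref{identity}) holds for all $\Phi$, with a sign independent of $\Phi$. We say that $\G$ is \emph{Kasteleyn} if it has a Kasteleyn connection. For $\n\equiv1$ this means that $\G$ has a Pfaffian orientation.

\subsection{The signature of a multiweb}

Fix orders on $B$ and $W$. The \emph{black word} of $m$ is obtained by going through the black vertices in order and listing the edges at each in order, with $e$ written $m_e$ times. The \emph{white word} is defined likewise. Let $\sgn(m)$ be the sign of the permutation which takes one word to the other and keeps the copies of each edge in order. Thus
\begin{equation}\label{Q}
\sgn(m)=(-1)^{Q(m)},\qquad Q(m)=\sum_{\{e,f\}}c_{ef}\,m_em_f,
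\end{equation}
where $c_{ef}=1$ if $e$ and $f$ come in opposite orders in the two listings, and $c_{ef}=0$ otherwise. Reordering $B$ or $W$ multiplies $\sgn$ by a constant. Write $\eps^m=\prod_e\eps_e^{m_e}$.

\begin{lemma}\label{expand}
If $\sigma(V)=0$, then $\det\widetilde K(\Phi)=\sum_m\sgn(m)\,\eps^m\,\Tr_\Phi(m)$. The traces are linearly independent polynomials in $\Phi$. Hence $\eps$ is a Kasteleyn connection if and only if $\sgn(m)\eps^m$ is constant on $\Omega(\G)$.
\end{lemma}

\begin{proof}
Expand the determinant into monomials in the entries of the $\phi_e$. The rows and columns in which a monomial uses each $\phi_e$ define a multiweb $m$ and a coloring. Fix both. Sorting the rows and columns at each vertex by edge costs the sign $\prod_vc_v$. The columns are then arranged as in the black word and the rows as in the white word, and aligning them costs $\sgn(m)$. What remains is $\prod_e\det(\eps_e\phi_e)_{S_e}^{T_e}$.

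Different colorings give different monomials, so $\Tr_\Phi(m)$ is not the zero polynomial. It is homogeneous of degree $m_e$ in $\phi_e$, which gives the independence.
\end{proof}

The order at a light vertex does not affect $\sgn$. Parallel edges between two light vertices are therefore interchangeable, and we merge them whenever they arise.

If $m$ is a multiweb on $U$ and $r$ is a multiweb on $V\setminus U$, then listing $U$ first shows that
\begin{equation}\label{product}
\sgn(m+r)=\pm\,\sgn(m)\,\sgn(r),
\end{equation}
with a sign depending only on $U$. In particular, a Kasteleyn connection restricts to one on $U$ whenever $V\setminus U$ carries a multiweb.

\subsection{Obstructions}

An \emph{obstruction} in $\G$ consists of six multiwebs such that
$$m_1+m_2+m_3=m_4+m_5+m_6,\qquad\prod_{i=1}^6\sgn(m_i)=-1 .$$
By Lemma \ref{expand}, a graph with an obstruction is not Kasteleyn. This would remain true if the $\eps_e$ could be arbitrary nonzero complex numbers. The basic example is $K_{3,3}$ with $\n\equiv1$, where we take the three even and the three odd permutations.

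Write $\G'\preceq\G$ if there are an affine map $\iota:\Z^{E'}\to\Z^E$ taking $\Omega(\G')$ into $\Omega(\G)$, and signs $\eta\in\{\pm1\}^{E'}$, such that
$$\sgn(\iota(m))=\pm\,\eta^m\,\sgn(m)\qquad\text{for all }m\in\Omega(\G'),$$
with a constant sign $\pm$. For any $\eps$, the function $m\mapsto\eps^{\iota(m)}$ has the form $\pm\theta^m$. It follows that $\preceq$ is transitive, and that $\G'$ is Kasteleyn if $\G$ is. Moreover $\iota$ takes an obstruction in $\G'$ to an obstruction in $\G$.

\begin{ex}\label{subdivide}
Replace an edge $e=bw$ by a path $bw'b'w$ with $n_{w'}=n_{b'}=n_b$. Multiwebs correspond bijectively, the three new edges having multiplicities $m_e$, $n_b-m_e$, $m_e$. List $b'$ and $w'$ last, with the middle edge last at both. The new permutation is the old one followed by the exchange of two blocks of length $m_e$, so the signature is multiplied by $(-1)^{m_e}$. Hence each of the two graphs is $\preceq$ the other.
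\end{ex}

\subsection{Planar graphs}

\begin{thm}[{\cite[Theorem 3]{KO}}]\label{KOthm}
Let $\G$ be embedded in the plane, with the edges ordered counterclockwise at black vertices and clockwise at white vertices, from arbitrary starting edges. Then $\G$ is Kasteleyn.
\end{thm}

The signs are given in \cite{KO} by an explicit rule on the faces. By Example \ref{subdivide}, parallel edges are allowed.

A \emph{heavy component} is a connected component of the subgraph induced by the heavy vertices. Call $\G$ \emph{flat} if it has a plane embedding such that, on each heavy component, the orders are either all as in Theorem \ref{KOthm} or all reversed. Every planar graph is flat for some orders.

\begin{lemma}\label{flat}
A flat graph is Kasteleyn.
\end{lemma}

\begin{proof}
Reversing the order at $v$ changes $Q(m)$ modulo $2$ by $\binom{n_v}2-\sum_{e\ni v}\binom{m_e}2$. Sum this over a heavy component. An edge inside the component is counted twice. An edge leaving it has a light end, so that $\binom{m_e}2=0$. Thus the reversal multiplies $\sgn$ by a constant, and Theorem \ref{KOthm} applies.
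\end{proof}

\section{Cuts and Braces}\label{decompsection}

We now describe the three operations which break a graph into pieces.

\subsection{Elementary graphs}

Call $\G$ \emph{elementary} if it is connected and every edge is used by some multiweb. Then $\sigma(X)\ge1$ for every closed $X\ne\emptyset,V$.

Suppose $\Omega(\G)\neq\emptyset$, and delete the edges used by no multiweb. The components of what remains are elementary. By (\ref{product}) each of them is $\preceq\G$, and $\G$ is Kasteleyn if they all are.

\subsection{Tight cuts}

Suppose $\sigma(V)=0$, and let $X$ be closed with $\sigma(X)>0$. Let $\G_1$ be obtained by contracting $V\setminus X$ to a black vertex, and $\G_2$ by contracting $X$ to a white vertex. Both new vertices have multiplicity $\sigma(X)$. They are incident to the same edges, the \emph{cut edges}, which we order in the same way at both. Restriction identifies $\Omega(\G)$ with the set of pairs $(m_1,m_2)\in\Omega(\G_1)\times\Omega(\G_2)$ which agree on the cut edges.

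\begin{lemma}\label{cut}
We have $\sgn(m)=\pm\,\sgn(m_1)\,\sgn(m_2)$ with a constant sign. In particular $\G$ is Kasteleyn if $\G_1$ and $\G_2$ are. If $\G$ is elementary and $\sigma(X)=1$, then $\G_1$ and $\G_2$ are elementary and $\G_1,\G_2\preceq\G$.
\end{lemma}

\begin{proof}
List $X$ first in $\G$. List the new vertex last in $\G_1$ and first in $\G_2$. Write the black and white words of $m$ as $\beta_1\beta_2$ and $\omega_1\omega_2$, where $\beta_1,\omega_1$ come from $X$. Let $\kappa$ be the word at the new vertices. The black and white words of $m_1$ are $\beta_1\kappa$ and $\omega_1$, and those of $m_2$ are $\beta_2$ and $\kappa\omega_2$. The factorization
$$\beta_1\beta_2\ \longrightarrow\ \beta_1\kappa\,\omega_2\ \longrightarrow\ \omega_1\omega_2$$
proves the formula. Kasteleyn connections on $\G_1$ and $\G_2$ give one on $\G$ by multiplying the two signs on each cut edge.

If $\G$ is elementary then so are $\G_1$ and $\G_2$, by restriction. Suppose also that $\sigma(X)=1$, so that every multiweb uses exactly one cut edge. For each cut edge $e$ choose $r_e\in\Omega(\G_2)$ using $e$. The map $\iota(m)=m+\sum_em_e(r_e-e)$, with $\eta_e=\sgn(r_e)$ on cut edges, shows that $\G_1\preceq\G$. The case of $\G_2$ is symmetric.
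\end{proof}

When $\sigma(X)=1$ we call the cut \emph{tight}. Call a set $X$ \emph{trivial} if $|X|\le1$ or $|V\setminus X|\le1$. A \emph{brace} is a graph without isolated vertices, with $\sigma(V)=0$, in which every closed set with $\sigma(X)\le1$ is trivial. An elementary graph which is not a brace thus has a nontrivial tight cut.

In a brace, a trivial closed set other than $\emptyset$ and $V$ is a single white vertex or the complement of a single black vertex, and $\sigma$ is the multiplicity of that vertex. So $\sigma(X)\ge1$ for all closed $X\ne\emptyset,V$. In particular a brace is connected.

\begin{lemma}\label{extend}
Let $\G$ be a brace and $0\le k\le2$. Let $\n'\ge0$ be obtained from $\n$ by subtracting a total of $k$ from the black vertices and a total of $k$ from the white vertices. Then there is a multiweb with multiplicities $\n'$.
\end{lemma}

\begin{proof}
We check Hall's condition. The change lowers $\sigma(X)$ by at most $2$, which is harmless for a nontrivial closed set. For a trivial closed set, the new value is $0$ or the new multiplicity of a single vertex.
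\end{proof}

Hence braces are elementary. A brace with $\n\equiv1$ is connected and $2$-extendable, so it is a brace in the sense of \cite{RST}.

\subsection{Trisectors}

Let $Z=\{b_1,b_2,w_1,w_2\}$ consist of two black and two white light vertices. Suppose that $V\setminus Z$ is partitioned into sets $D_1,\dots,D_q$ with no edges between them. Let $\G^+$ be obtained from $\G$ by adding the missing edges of the $4$-cycle $C$ on $Z$. Let $\G_i$ be the subgraph of $\G^+$ induced by $D_i\cup Z$.

\begin{lemma}\label{glue}
If each $D_i$ carries a multiweb $r_i$ and each $\G_i$ is Kasteleyn, then $\G$ is Kasteleyn.
\end{lemma}

\begin{proof}
A Kasteleyn connection on $\G_i$ restricts to one on $C$, so its product around $C$ is $-1$. Changing all signs at a vertex multiplies $\eps^m$ by a constant. Using such changes we make the $q$ connections agree on $C$. Together they define signs $\eps$ on $\G^+$.

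Let $m\in\Omega(\G^+)$, and let $Z_i\subset Z$ be the set of vertices which $m$ joins to $D_i$. Since $\sigma(D_i)=0$, the set $Z_i$ has equally many vertices of each color. So both $Z_i$ and $Z\setminus Z_i$ have perfect matchings in $C$, and $\eps$ restricts to a Kasteleyn connection on $D_i\cup Z_i$. By (\ref{product}) we may replace the part of $m$ on $D_i\cup Z_i$ by $r_i$ plus a perfect matching of $Z_i$, without changing $\sgn(m)\eps^m$.

After doing this for every $i$ we are left with $r_1+\dots+r_q$ plus a perfect matching of $C$. The two matchings of $C$ give the same value. Thus $\G^+$ is Kasteleyn, and so is $\G$.
\end{proof}

\begin{lemma}\label{separator}
Let $\G$ be a brace and let $Z$ be a set of light vertices, with at most two of each color. Let $D$ be a nonempty union of components of $\G-Z$, with $|V\setminus(D\cup Z)|\ge2$. Then $|Z|=4$, $\sigma(D)=0$, and every vertex of $Z$ has a neighbor in $D$.
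\end{lemma}

\begin{proof}
The sets $X_1=D\cup(Z\cap W)$ and $X_2=V\setminus(D\cup(Z\cap B))$ are closed, nonempty and proper, and $\sigma(X_1)+\sigma(X_2)=|Z|$. The set $X_1$ is nontrivial if $Z$ has a white vertex, and $X_2$ is nontrivial if $Z$ has a black vertex. So $|Z|$ is at least $2$ plus the number of colors occurring in $Z$. This forces $|Z|=4$ and $\sigma(X_1)=\sigma(X_2)=2$, whence $\sigma(D)=0$. If $z\in Z$ had no neighbor in $D$, the same argument would apply to $Z\setminus\{z\}$, a contradiction.
\end{proof}

Following \cite{RST}, we call a set $Z$ of two black and two white light vertices a \emph{trisector} if $\G-Z$ has at least three components. We then group these components into three nonempty sets $D_1,D_2,D_3$, and \emph{split} $\G$ into the graphs $\G_1,\G_2,\G_3$ defined above.

\begin{lemma}\label{split}
Let a brace $\G$ be split along a trisector. Then each $\G_i$ is a brace and $\G_i\preceq\G$. If all three are Kasteleyn, so is $\G$.
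\end{lemma}

\begin{proof}
By Lemma \ref{extend}, each $D_i$ carries a multiweb $r_i$. The last statement therefore follows from Lemma \ref{glue}. For the others we may take $i=1$.

Let $X$ be closed in $\G_1$ with $\sigma(X)\le1$. If $X$ contains neither $b_1$ nor $b_2$, it is closed in $\G$, so $|X|\le1$. Otherwise $X$ contains $w_1$ and $w_2$. Then $X\cup D_2\cup D_3$ is closed in $\G$ with the same value of $\sigma$, so it misses at most one vertex. Thus $\G_1$ is a brace.

Let $f=b_jw$ be an added edge of $C$. By Lemma \ref{separator}, $b_j$ has a neighbor $x\in D_{j+1}$. Apply Lemma \ref{extend}, subtracting $1$ at $b_1$, $b_2$, $x$ and the white vertex of $Z$ other than $w$. As $\sigma(D_{j+1})=0$, the resulting multiweb must join $w$ to $D_{j+1}$. Restricting it to $D_{j+1}\cup\{w\}$ and adding the edge $b_jx$, we obtain a multiweb $r_f$ of $\G$ on $D_{j+1}\cup\{b_j,w\}$. For $m\in\Omega(\G_1)$ put
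$$\iota(m)=m+r_2+r_3+\sum_{f=b_jw\text{ added}}m_f\,(r_f-f-r_{j+1}).$$
Since $m$ uses only one edge at each $b_j$, this is a multiweb of $\G$. By (\ref{product}), adding $r_2+r_3$ multiplies the signature by a constant, and exchanging $f+r_{j+1}$ for $r_f$ multiplies it by a sign depending only on $f$. Hence $\G_1\preceq\G$.
\end{proof}

\subsection{Pieces}\label{piecesection}

Call a brace \emph{prime} if it has no trisector. Starting from a graph with $\Omega(\G)\ne\emptyset$, pass to its elementary components. Contract both sides of nontrivial tight cuts until only braces remain. Then split along trisectors until all the braces are prime. The last two operations produce graphs with fewer vertices, so the process ends. We call the resulting prime braces the \emph{pieces} of the decomposition.

The process does not depend on the orders. All new vertices are light, and each heavy vertex of $\G$ lies in exactly one piece. By Lemmas \ref{cut} and \ref{split}, every piece is $\preceq\G$, and $\G$ is Kasteleyn if all the pieces are.

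\section{Realization of Braces by Scalar Graphs}\label{scalarsection}

In this section $\G$ is a brace with at least one heavy vertex. We construct a brace $\hat\G\preceq\G$ with $\n\equiv1$, which is prime if $\G$ is prime, and which is planar only if $\G$ is flat. In contrast with \cite{KO}, the gadgets are not required to reproduce a connection. They only need to be planar and very well connected.

\subsection{Gadgets}

Put $N=1+\sum_vn_v$ and $R=2N+7$. First replace each edge having a heavy end by a \emph{bundle} of $NR$ parallel edges, which are consecutive and in the same order at both ends. Call the result $\G'$.

Let $v$ be a heavy vertex, of degree $L\ge NR$ in $\G'$. Its \emph{cylinder} is the Cartesian product of a cycle of length $2L$ and a path with $R$ vertices. We draw it as $R$ concentric \emph{rings} crossed by $2L$ radial \emph{columns}, and color it alternately. The inner ring has $L$ vertices of the color opposite to $v$. Divide them into $n_v$ runs of at least $R$ consecutive ones, and join each run to a new vertex, a \emph{hub}, having the color of $v$. The cylinder and the hubs form a plane graph $H_v$, all of whose vertices are light.

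Replace $v$ by $H_v$, attaching the $L$ edges at $v$, in order, to the $L$ vertices of the outer ring which have the color of $v$. Doing this at every heavy vertex gives $\hat\G$. It is a simple graph, with equally many black and white vertices. For light $v$ we put $H_v=\{v\}$.

\begin{lemma}\label{hatsign}
We have $\hat\G\preceq\G$.
\end{lemma}

\begin{proof}
Adding the multiplicities within each bundle maps $\Omega(\G')$ to $\Omega(\G)$ and preserves $Q$. So $\G'\preceq\G$.

Now insert the gadgets one at a time. After inserting $H_v$, either $H_v$ (if $v$ is white) or its complement (if $v$ is black) is closed, with $\sigma=n_v$. Apply Lemma \ref{cut}, ordering the cut edges as at $v$. One contraction is the graph before the insertion. The other is $H_v$ with one vertex added in its outer face. This graph is flat, so its signature has the form $\pm\eta^m$ by Lemma \ref{flat}. Restriction of multiwebs therefore shows that the graph after the insertion is $\preceq$ the graph before it.
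\end{proof}

\subsection{Closed sets}

\begin{lemma}\label{hatbrace}
The graph $\hat\G$ is a brace.
\end{lemma}

\begin{proof}
Let $Y$ be closed in $\hat\G$ with $\sigma(Y)\le1$. We round $Y$ to a closed set of $\G$.

Consider one cylinder. Let $Y$ contain $p_j$ black and $p_j+s_j$ white vertices of the $j$th ring. Since the ring is an even cycle, $s_j\ge0$, with equality only if the ring is \emph{empty} (disjoint from $Y$) or \emph{full} (contained in $Y$). The radial edges give
\begin{equation}\label{radial}
p_j\le p_{j'}+s_{j'}\qquad\text{for adjacent rings }j,j'.
\end{equation}
Let $s$ be the sum of the $s_j$ over all rings of all cylinders. There are $N-1$ vertices outside the cylinders, so $s\le N$. As $R>N$, every cylinder has an empty or a full ring.

If a cylinder has an empty ring, then by iterating (\ref{radial}) we see that each of its rings has at most $N$ vertices of each color in $Y$. We then call the cylinder \emph{low}. If it has a full ring, then (\ref{radial}) shows that each of its rings has at most $N$ vertices of each color outside $Y$, and we call it \emph{high}. These cases exclude each other because $L>2N$.

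Let $X\subset V(\G)$ consist of the light vertices in $Y$ and the heavy vertices with high cylinders. We claim that $X$ is closed. Let $bw$ be an edge with $b\in X$. If both ends are light then $w\in X$. Otherwise, all but at most $N$ edges of the bundle have their black end in $Y$. More than $N$ of them thus have their white end in $Y$, and again $w\in X$.

A black hub in $Y$ has more than $N$ neighbors in $Y$, so its cylinder is high. A white hub outside $Y$ has more than $N$ neighbors outside $Y$, so its cylinder is low. Let $d$ count the black hubs outside $Y$ in high cylinders together with the white hubs in $Y$ in low cylinders. Then
$$1\ \ge\ \sigma(Y)=\sigma(X)+d+s ,$$
and all three terms on the right are nonnegative.

If $d+s=0$, then $Y$ is the union of the $H_v$ with $v\in X$. Since $\G$ is a brace and $\sigma(X)\le1$, either $X$ or its complement is empty or a single light vertex. Hence $Y$ is trivial.

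If $d+s=1$, then $\sigma(X)=0$, so $X$ is $\emptyset$ or $V(\G)$. When $d=1$, the set $Y$ or its complement is a single hub. When $s=1$, the set $Y$ or its complement lies in a single ring. If $X=\emptyset$, an adjacent ring is empty, so $Y$ has no black vertex and is a single white vertex. If $X=V(\G)$, an adjacent ring is full, so $Y$ contains all white vertices and misses a single black one. In each case $Y$ is trivial.
\end{proof}

\subsection{Separations and embeddings}

\begin{lemma}\label{hatprime}
If $\hat\G$ has a trisector, then so does $\G$.
\end{lemma}

\begin{proof}
Let $Z$ be a trisector of $\hat\G$. We first show that for each heavy $v$, the set $H_v\setminus Z$ lies in one component of $\hat\G-Z$.

Delete $Z$ from the cylinder of $v$. The rings and columns which avoid $Z$ lie in one component, the \emph{main} one. Suppose that there is another component $A$. A ring meeting $A$ contains at least two vertices of $Z$, since otherwise what remains of it is connected and meets a column avoiding $Z$. If $A$ met two rings, they would be adjacent and would contain all of $Z$. Then $A$ would have a neighbor in a third ring avoiding $Z$, which is impossible.

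So $A$ is an arc of one ring. Its neighbors in the cylinder lie in $Z$, and there are at least $|A|+2$ of them. We cannot have $|A|=1$, since $Z$ has only two vertices of each color. Hence $|A|=2$, the ring is the inner or the outer one, and $Z$ consists of the four neighbors of $A$ in the cylinder. In particular $A$ is unique.

Whether or not $A$ exists, at most six vertices of the cylinder lie outside the main component. So every hub of $H_v$ not in $Z$ is adjacent to the main component. If $A$ exists, one of its two vertices is adjacent to a hub of $H_v$ or to some $H_u$ with $u\ne v$. Such an $H_u$ is connected, avoids $Z$, and is adjacent to more than six vertices of the cylinder. Either way $A$ is joined to the main component in $\hat\G-Z$. This proves the claim.

Let $Z_0$ be the set of light vertices of $\G$ which lie in $Z$. If $uv$ is an edge of $\G-Z_0$, then some edge of $\hat\G$ joins $H_u\setminus Z$ to $H_v\setminus Z$, because $Z$ meets at most four edges of its bundle. Thus $\G-Z_0$ has at least as many components as $\hat\G-Z$. By Lemma \ref{separator} we have $|Z_0|=4$, so $Z_0$ is a trisector of $\G$.
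\end{proof}

\begin{lemma}\label{hatflat}
If $\hat\G$ is planar, then $\G$ is flat.
\end{lemma}

\begin{proof}
Embed $\hat\G$ in the sphere and delete the hubs. Each cylinder is $3$-connected, so by Whitney's theorem its faces are the quadrilaterals and the two faces bounded by the inner and outer rings.

Let $v$ be heavy and let $u$ be a neighbor of $v$. The cylinder of $u$, or $u$ itself if it is light, lies in one face of the cylinder of $v$. That face is incident to at least three vertices of the same color on the outer ring, so it is the face bounded by the outer ring. Hence the edges leave the cylinder of $v$ in their prescribed cyclic order, either clockwise or counterclockwise.

Contracting the cylinders gives a plane embedding of $\G'$, in which the order at each heavy vertex is either as in Theorem \ref{KOthm} or reversed. Three parallel edges in the plane occur counterclockwise at one end exactly when they occur clockwise at the other. So the same alternative holds at adjacent heavy vertices. Keeping one edge of each bundle shows that $\G$ is flat.
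\end{proof}

\section{The Trace Theorem}

\subsection{Classification}

The \emph{Heawood graph} is the incidence graph of the Fano plane, which we always take with $\n\equiv1$. It has no $4$-cycle. We use the following results about rank one.

\begin{thm}\label{rankone}
Let $\G$ be a simple bipartite graph with $\n\equiv1$.
\begin{enumerate}
\item \textup{(\cite{Little}; see \cite[1.2]{RST}.)} If $\G$ is not Kasteleyn, it has a subgraph $H$ obtained from $K_{3,3}$ by replacing the edges by paths of odd length, such that $\G-V(H)$ has a perfect matching.
\item \textup{(\cite[1.3 and Section 8]{RST}, \cite{McC}.)} A brace with no trisector is Kasteleyn if and only if it is planar or is the Heawood graph.\footnote{Statement 1.3 of \cite{RST} says that the Kasteleyn braces other than the Heawood graph are the braces built from planar braces by repeated $4$-sums, that is, by gluing along a $4$-cycle $C$ whose complement has a perfect matching and then deleting some edges of $C$. By induction, such a brace $\G$ has a trisector if it is not planar. Indeed, let it be a $4$-sum of $\G_1$ and $\G_2$. These are braces, as in the proof of Lemma \ref{split}, and so are Kasteleyn. If both are planar, $C$ fails to bound a face in one of them, and then $V(C)$ is a trisector. Otherwise $\G_1$, say, has a trisector $Z$. No vertex of $\G_1-Z$ has two neighbors in $Z$: splitting would give a Kasteleyn brace containing $K_{2,3}$, whose three $4$-cycles cannot all have sign product $-1$. So $C-Z$ is connected or empty, and $Z$ is a trisector of $\G$.}
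\end{enumerate}
\end{thm}

In the situation of part 1, the graph $\G$ has an obstruction. Indeed $K_{3,3}\preceq H\preceq\G$, by Example \ref{subdivide} and (\ref{product}).

\begin{thm}\label{main}
Let $\G$ be any finite bipartite graph, with any multiplicities $\n:V\to\Z_{>0}$ and any orders at the vertices, such that $\Omega(\G)\neq\emptyset$. Choose a decomposition of $\G$ into pieces, as in Section \ref{piecesection}. The following are equivalent.
\begin{enumerate}
\item[(a)] There are edge signs such that, for every connection $\Phi$,
$$\det\widetilde K(\Phi)=\pm\sum_{m\in\Omega(\G)}\Tr_\Phi(m).$$
\item[(b)] Whenever six multiwebs satisfy $m_1+m_2+m_3=m_4+m_5+m_6$, the product of their signatures is $1$.
\item[(c)] Every piece is flat or is the Heawood graph.
\end{enumerate}
\end{thm}

\begin{proof}
If (c) holds, every piece is Kasteleyn by Lemma \ref{flat} and Theorem \ref{rankone}. This gives (a), as noted in Section \ref{piecesection}. By Lemma \ref{expand}, (a) implies (b).

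Suppose that (c) fails, and let $P$ be a piece which is neither flat nor the Heawood graph. If $P$ has a heavy vertex, let $\hat P$ be the graph of Section \ref{scalarsection}. Otherwise let $\hat P=P$. By Lemmas \ref{hatbrace}, \ref{hatprime} and \ref{hatflat}, $\hat P$ is a nonplanar brace with $\n\equiv1$ and no trisector. It is not the Heawood graph, since a cylinder contains $4$-cycles. By Theorem \ref{rankone} it is not Kasteleyn, and so it has an obstruction. Now $\hat P\preceq P\preceq\G$ by Lemma \ref{hatsign}. Hence $\G$ has an obstruction, and (b) fails.
\end{proof}

\begin{ex}
Take $q$ cubes which share one face $C$ and are otherwise disjoint. Give the vertices of $C$ multiplicity $1$, and give the other four vertices of the $i$th cube any common multiplicity $k_i$. Order the edges at the heavy vertices of each cube using a plane embedding of that cube. By Lemma \ref{glue}, the sum of traces is a single determinant. The graph has a $K_{4,q}$ minor, so its genus is at least $(q-2)/2$.
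\end{ex}

\begin{ex}
Join two vertices of multiplicity $2$ by three edges, ordered $1,2,3$ at one end and $3,2,1$ at the other. This prime brace is planar but not flat. The multiwebs $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ have signature $-1$. The multiwebs $(2,0,0)$, $(0,2,0)$, $(0,0,2)$ have signature $1$. Together they form an obstruction.
\end{ex}

\subsection{Finding the orders and signs}

\begin{cor}\label{algorithm}
Suppose $\Omega(\G)\ne\emptyset$. There are orders for which $\G$ is Kasteleyn if and only if every piece is planar or is the Heawood graph. In time polynomial in $|E|+\sum_v\log n_v$ one can decide whether such orders exist, decide whether given orders have this property, and construct the orders and signs when they exist.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{main}, since each heavy vertex lies in only one piece.

Testing whether an edge is used is a flow problem. Minimizing $\sigma$ over the closed sets which contain two given vertices and avoid two others is a minimum cut problem, so nontrivial tight cuts can be found. Trisectors are found by trying all sets of four vertices. A contraction step preserves the sum of $|V|-2$ over the current graphs, and a splitting step preserves the sum of $|V|-4$. The new summands are positive in both cases, so there are $O(|V|)$ steps.

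It remains to test the pieces for planarity or flatness. For the latter, repeat the construction of $\hat\G$ with bundles of three edges, two rings and no hubs. The result is planar if the piece is flat, and the proof of Lemma \ref{hatflat} gives the converse. The signs on flat pieces come from the rule in \cite{KO}, and the signs on the pieces are combined as in Lemmas \ref{cut} and \ref{glue}.
\end{proof}

\section{Models Which Require Planarity}\label{appsection}

\subsection{Ice models}

Let $F$ be a $4$-edge-connected graph with even degrees. Color its vertices white, with $n_w=\frac12\deg w$, and put a light black vertex in the middle of each edge. The multiwebs of the resulting graph $\G$ are the orientations of $F$ obeying the ice rule. Their traces are products of maximal minors, one at each vertex of $F$. For degrees $4$ and $6$ these are the free-fermionic $6$-vertex and $20$-vertex weights of \cite[Section 4]{KO}.

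\begin{cor}
The graph $\G$ is Kasteleyn if and only if $F$ has a plane embedding which induces the given cyclic order, or its reverse, at each vertex.
\end{cor}

\begin{proof}
Let $X$ be closed and put $S=X\cap W$. Then $\sigma(X)$ is half the number of edges of $F$ leaving $S$, plus the number of edges inside $S$ whose midpoints are not in $X$. If $S\ne\emptyset,W$, this is at least $2$. If $S=W$, it is $|V\setminus X|$. If $S=\emptyset$, then $X=\emptyset$. So $\G$ is a brace. It is prime because it has no light white vertex, and its heavy components are single vertices. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Constant multiplicity}

Let $\n\equiv n\ge2$ and let $\G$ be elementary. All values of $\sigma$ are multiples of $n$, so $\G$ is a prime brace, with a single heavy component. By Theorem \ref{main}, it is Kasteleyn if and only if its orders come from a plane embedding. This is the converse of the theorem of \cite{DKS}.

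In this case more is true. Write $m|_v$ for the restriction of $m$ to the edges at $v$. Changing the order at $v$ multiplies $\Tr_\Phi(m)$ by a function of $m|_v$, and we now allow arbitrary functions. The proof reads $Q$ as a crossing number, as is done for dimer covers in \cite{Nor}. It uses the Hanani--Tutte theorem \cite{Tutte}: a graph is planar if it has a drawing in which any two edges without a common end cross an even number of times.

\begin{thm}\label{local}
Let $\G$ be elementary with $\n\equiv n\ge2$. Suppose there are signs $\eps$ and real functions $\lambda_v$, nowhere zero, such that for all $\Phi$
\begin{equation}\label{renorm}
\det\widetilde K(\Phi)=\sum_m\Big(\prod_v\lambda_v(m|_v)\Big)\Tr_\Phi(m).
\end{equation}
Then $\G$ is planar.
\end{thm}

\begin{proof}
We work modulo $2$. Absorb $\eps$ into the $\lambda_v$ and let $(-1)^{s_v}$ be the sign of $\lambda_v$. By Lemma \ref{expand}, $Q(m)=\sum_vs_v(m|_v)$ on $\Omega(\G)$.

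Dividing $\sigma$ by $n$ and using Hall's theorem, we see that every edge lies in a dimer cover. Fix a dimer cover $M_0$. Direct its edges from white to black and the others from black to white. Unless $\G$ is a single edge, the result is strongly connected, so its directed cycles span the cycle space. Each of them has the form $M+M_0$ for a dimer cover $M$.

For dimer covers $M,M'$, add the equations $Q=\sum_vs_v$ for the four multiwebs
$$M_1+M_2+(n-2)M_0,\qquad M_1\in\{M,M_0\},\quad M_2\in\{M',M_0\}.$$
Put $z=M+M_0$ and $z'=M'+M_0$. The left sides add up to $z^Tc\,z'$, where $c=(c_{ef})$ is the symmetric matrix in (\ref{Q}), with zero diagonal. The right sides add up to $\sum_vt_v(M(v),M'(v))$, where $M(v)$ is the edge of $M$ at $v$. Here $t_v$ is a symmetric function of two edges at $v$, which vanishes if either is $M_0(v)$. So this sum is $z^Tt\,z'$, for a symmetric matrix $t$ with $t_{ef}=0$ whenever $e$ and $f$ have no common end.

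It follows that the symmetric form $c+t$ vanishes on the cycle space. That space is the annihilator of the vectors $\delta_v=\sum_{e\ni v}e$. Extending a maximal independent set of the $\delta_v$ to a basis, we can therefore write
$$c+t=\sum_v\big(\delta_va_v^T+a_v\delta_v^T+\gamma_v\,\delta_v\delta_v^T\big)$$
for some vectors $a_v$ and scalars $\gamma_v$. For edges $e,f$ with no common end this gives
$$c_{ef}=\sum_{v\in e}a_v(f)+\sum_{v\in f}a_v(e).$$

Draw $B$ and $W$ in order on two parallel lines, with straight edges. Then two such edges $e,f$ cross $c_{ef}$ times. Whenever $a_v(f)=1$ and $v$ is not an end of $f$, pull $f$ across $v$. This changes the parity of the number of crossings of $f$ with each edge at $v$, and no other parity. In the final drawing any two edges without a common end cross evenly, so $\G$ is planar.
\end{proof}

For varying multiplicities, (\ref{renorm}) is strictly weaker than being Kasteleyn for some orders.

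\begin{ex}\label{apex}
Join $b_0$ to $w_0$ by three paths $b_0w_ib_iw_0$, $i=1,2,3$, and attach a white vertex $p_i$ to each $b_i$. These vertices are all light. Add a black vertex $v$ with $n_v=3$, adjacent to $w_i$ and $p_i$ for $i=1,2,3$.

The only cycles of $\G-v$ are three hexagons, any two of which meet. So two distinct multiwebs which agree at $v$ differ along one hexagon. Their permutations differ by a $3$-cycle, and their signatures are equal. Thus $\sgn(m)$ is a function of $m|_v$, and (\ref{renorm}) holds.

On the other hand, let $X$ be a nontrivial closed set. Suppose first that $v\in X$. If $w_0\in X$ then $\sigma(X)=|V\setminus X|\ge2$, and otherwise $\sigma(X)\ge6-4$. Suppose next that $v\notin X$ and that $X$ contains $j$ of $b_1,b_2,b_3$. If $b_0\in X$ then $\sigma(X)\ge(3+j)-(1+j)$. If $b_0\notin X$ then $\sigma(X)\ge j+1$ for $j\ge1$, and $\sigma(X)=|X|$ for $j=0$. So $\sigma(X)\ge2$ in all cases, and $\G$ is a brace.

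It has no trisector $Z$: by Lemma \ref{separator}, every component of $\G-Z$ would have a white vertex, and so would contain $v$ or $w_0$. It is not planar, because $\{b_0,w_0,v\}$ and $\{w_1,w_2,w_3\}$ are the branch vertices of a subdivided $K_{3,3}$. By Corollary \ref{algorithm}, no choice of orders makes $\G$ Kasteleyn.
\end{ex}

\end{document}
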